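\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[Soluble flag-transitive generalised quadrangles]{Generalised quadrangles with a soluble flag-transitive automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kantor conjectured that, up to duality, there are just two non-classical finite thick flag-transitive generalised quadrangles. Both of them admit a soluble flag-transitive group. We prove that only finitely many finite thick generalised quadrangles admit such a group. No primitivity is assumed, and no restriction is placed on the order of the quadrangle or on the stabiliser of a flag.
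\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}

A finite \emph{generalised quadrangle} of order $(s,t)$ is a geometry with $s+1$ points on each line and $t+1$ lines through each point, in which two points lie on at most one line, and a point off a line $L$ is collinear with exactly one point of $L$. It is \emph{thick} if $s,t\ge2$. A \emph{flag} is an incident point--line pair. Kantor~\cite{Kantor} conjectured that a thick generalised quadrangle with a flag-transitive automorphism group is, up to duality, either classical or one of two exceptions, of orders $(3,5)$ and $(15,17)$.

The conjecture is known under several stronger hypotheses. Buekenhout and Van Maldeghem~\cite{BVM} treated groups that are distance-transitive on points, and Bamberg, Li and Swartz~\cite{BLS} treated locally $2$-transitive groups. Burness, Feng and Lu~\cite{BFL}, building on~\cite{BGMRS}, recently settled the case of groups that are primitive on both points and lines. For restrictions on point-primitive groups, see~\cite{BPP,DF}. All of these hypotheses give control over normal subgroups from the outset. A flag-transitive group, however, can be imprimitive on both points and lines.

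Soluble groups are the extreme case of this difficulty, and they account for both exceptions in the conjecture. The exceptions arise from the regular hyperoval of $\mathrm{PG}(2,4)$ and the Lunelli--Sce hyperoval of $\mathrm{PG}(2,16)$. Each hyperoval has a soluble transitive group, and so each quadrangle has a soluble flag-transitive group. So does the classical quadrangle $Q(4,3)$, namely the monomial group $2^4{:}(5{:}4)$. Bamberg, Glasby, Popiel and Praeger~\cite{BGPP} proved that the two exceptions are the only thick generalised quadrangles with a point-primitive, line-transitive group having a point-regular abelian normal subgroup. This settles the conjecture for soluble groups that are point-primitive. For projective planes, it is precisely the soluble case that is left open by Kantor's theorem~\cite{KantorPlanes}.

The aim of this paper is to show that soluble groups, primitive or not, produce no infinite family of flag-transitive generalised quadrangles. We first need a replacement for the point-regular normal subgroup of~\cite{BGPP}. Call a normal subgroup $N$ of a flag-transitive group \emph{full} if every line meets every $N$-orbit of points. Our first result does not require solubility.

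\begin{theorem}\label{normal}
Let $G$ be a flag-transitive automorphism group of a thick generalised quadrangle of order $(s,t)$, let $(x,L)$ be a flag, and let $N\trianglelefteq G$.
\begin{enumerate}[{\rm (i)}]
\item If $N$ is not full, then the number of points of $x^N$ on $L$, multiplied by the number of lines of $L^N$ through $x$, divides $s+t$.
\item If $N$ is full and nilpotent, then $s+t$ divides $st+1$, the numbers $s+t$, $st+1$ and $|N|$ have the same prime divisors, and $s+t\not\equiv2\pmod4$.
\end{enumerate}
\end{theorem}

Theorem~\ref{normal} is proved in Section~\ref{sec2}. In the two exceptions, $st+1$ is a prime power divisible by $s+t$. We deal with such orders in Section~\ref{sec3}.

\begin{proposition}\label{primepower}
Suppose that a thick generalised quadrangle of order $(s,t)$, with $s\le t$, admits a soluble flag-transitive group. If $st+1$ is a prime power divisible by $s+t$, then $(s,t)$ is $(3,5)$, $(7,9)$ or $(15,17)$.
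\end{proposition}

In Section~\ref{sec4} we show that Theorem~\ref{normal}(ii) almost always applies.

\begin{proposition}\label{fitting}
For all but finitely many finite thick generalised quadrangles, every soluble flag-transitive automorphism group has a full Fitting subgroup.
\end{proposition}

It remains to consider a full Fitting subgroup whose order has several prime divisors. This is done in Section~\ref{sec5}, and yields our main theorem.

\begin{theorem}\label{main}
Up to isomorphism, only finitely many finite thick generalised quadrangles admit a soluble flag-transitive group of automorphisms.
\end{theorem}

Thus Kantor's conjecture has at most finitely many counterexamples with a soluble flag-transitive group. We do not determine the finite list in Theorem~\ref{main}, and our bound is ineffective because we use Ridout's $p$-adic form of Roth's theorem~\cite{Ridout}. The classification of the finite simple groups is not used.

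Our starting points are Benson's eigenvalue method~\cite{Benson} and the normal quotient method for edge-transitive graphs (see~\cite{GLP}). The arguments with commuting automorphisms in Lemma~\ref{abelian} are of the kind used by De Winter and K.~Thas~\cite{DWT}, and the use of primitive prime divisors in Section~\ref{sec3} follows~\cite{BGPP}.

\section{Proof of Theorem~\ref{normal}}\label{sec2}

For a positive integer $n$ and a prime $r$, let $n_r$ be the $r$-part of $n$, and put $n_{r'}=n/n_r$. We write $\Z_r$ for the $r$-adic integers. Throughout, $\Q$ is a thick generalised quadrangle of order $(s,t)$, $(x,L)$ is a flag, and
\[
a=t+1,\quad b=s+1,\quad c=st+1,\quad d=s+t,\quad h=\gcd(a,b),\quad \mu=ab/d .
\]
Then $ab=c+d$, $a+b=d+2$ and $\mu>2$. In particular, no odd prime divisor of $h$ divides $cd$, and $d\equiv2\pmod 4$ if $4\mid h$.

We use the following standard facts and their duals \cite[1.2.1, 1.2.3, 2.2.1, 2.4.1]{FGQ}. There are $bc$ points, and $t\le s^2$. A subquadrangle of order $(s',t')$ has $s'=s$ or $s't'\le s$. If a group fixes an ordinary quadrangle through $(x,L)$ elementwise, and also fixes three points of $L$ and three lines through $x$, then its fixed elements form a thick subquadrangle. A nontrivial automorphism fixes at most $b\max(a,b)$ points (see also \cite[Section~2.1]{BFL}).

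The point--line incidence matrix $M$ satisfies
\begin{equation}\label{cubic}
MM^{\top}M=dM+J,
\end{equation}
where $J$ is the all-ones matrix. Hence $MM^\top$ and $M^\top M$ have eigenvalue $ab$ on the constant vectors, and their other eigenvalues are $d$ and $0$. Consequently, if $\Lambda$ is a set of lines and $\Lambda(y)$ is the set of its members through a point $y$, then
\begin{equation}\label{mixing}
\sum_y|\Lambda(y)|^2\le d|\Lambda|+|\Lambda|^2/a .
\end{equation}
The $d$-eigenspaces of $MM^\top$ and $M^\top M$ are isomorphic modules for $\operatorname{Aut}(\Q)$. We denote either by $\U$, and its rational-valued character by $\chi$. Taking the trace of $gMM^\top$ gives Benson's formula:
\begin{equation}\label{benson}
|\{\text{flags }(y,L') : y^g\in L'\}|=ab+d\chi(g).
\end{equation}

\begin{lemma}\label{free}
Let $\ell$ be a prime dividing $ab$ but not $d$. Suppose that $N_0\trianglelefteq N_1\le\operatorname{Aut}(\Q)$, and that $N_1/N_0$ is an $\ell$-group acting semiregularly on the $N_0$-orbits of lines. Then the fixed space $\U^{N_0}$ affords a multiple of the regular character of $N_1/N_0$.
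\end{lemma}

\begin{proof}
The $N_0$-invariant $\Z_\ell$-valued functions on lines form a free $\Z_\ell[N_1/N_0]$-module. The only eigenvalue of $M^\top M$ that is an $\ell$-adic unit is $d$. By Fitting's lemma, the $d$-eigenvectors in this module form a direct summand, which is therefore free.
\end{proof}

An automorphism is \emph{anisotropic} if the quantity~\eqref{benson} vanishes. It then maps every flag to an opposite flag. The first assertion of the next lemma is known (see~\cite{TTVM}).

\begin{lemma}\label{aniso}
If $g$ is anisotropic of prime order $\ell$, then $\mu$ is an integer. Moreover, $\ell\mid d$, and $4\mid d$ if $\ell=2$.
\end{lemma}

\begin{proof}
By~\eqref{benson}, $\mu=-\chi(g)$ is an integer, so $\mu\ge3$. The group $\langle g\rangle$ is semiregular on points and on lines. Let $\zeta$ be a primitive $\ell$th root of unity. Let $M_1$ and $M_\zeta$ be the matrices of $M$ on the eigenspaces of $g$ for $1$ and $\zeta$, in the bases given by a choice of orbit representatives. They have entries in $\Z[\zeta]$ and are congruent modulo $1-\zeta$. The image of $M$ affords the character $1+\chi$, so
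\begin{equation}\label{ranks}
\operatorname{rank}M_\zeta=\operatorname{rank}M_1+\mu-1\ge \operatorname{rank}M_1+2 .
\end{equation}
Also $M_\zeta M_\zeta^*M_\zeta=dM_\zeta$. If $\ell\nmid d$, then the idempotent $M_\zeta M_\zeta^*/d$ keeps its rank on reduction modulo $1-\zeta$. This gives $\operatorname{rank}M_\zeta\le\operatorname{rank}M_1$, contrary to~\eqref{ranks}.

Now suppose that $\ell=2$ and $d\equiv2\pmod4$. Let $D_\pm=\left(\begin{smallmatrix}0&M_{\pm1}\\M_{\pm1}^\top&0\end{smallmatrix}\right)$ act on $A=\Z_2^n$, with image $I_\pm$. The difference between the ranks of $D_\pm$ and $D_\pm^2$ modulo $2$ is
\[
\rho=\dim I_\pm/\bigl(D_\pm I_\pm+(I_\pm\cap2A)\bigr),
\]
and it does not depend on the sign. The ring $\mathfrak o=\Z_2[\sqrt d]$ is a discrete valuation ring with uniformiser $\sqrt d$. With $\sqrt d$ acting as $D_-$, the lattice $I_-$ is a free $\mathfrak o$-module of rank $\operatorname{rank}M_{-1}$. If $v\in A$ and $2v\in I_-$, then $D_-^2v=dv$, so $2v\in D_-I_-$. Hence $\rho=\operatorname{rank}M_{-1}$. On the other hand, the kernel of $D_+^2-d$ on $I_+$ is a free $\mathfrak o$-module of rank $\operatorname{rank}M_1-1$, and the quotient of $I_+$ by this kernel is $\Z_2^2$. Hence $\rho\le\operatorname{rank}M_1+1$, again contrary to~\eqref{ranks}.
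\end{proof}

From now on, $G\le\operatorname{Aut}(\Q)$ is flag-transitive. For $H\le G$, put
\[
\alpha(H)=|L^{H_x}|,\qquad \beta(H)=|x^{H_L}| .
\]
If $N\le N'$ are normal in $G$, then $\alpha(N')/\alpha(N)$ and $\beta(N')/\beta(N)$ are integers dividing $|N':N|$.

Let $N\trianglelefteq G$, and let $e=e(N)$ be the number of $N$-orbits on the flags in $x^N\times L^N$. By flag-transitivity, each line contains $0$ or $k=e\beta$ points of each $N$-orbit, and each point lies on $0$ or $k^*=e\alpha$ lines of each $N$-orbit. Thus $k\mid b$, $k^*\mid a$ and $e\mid h$. Define
\[
m=m(N)=kc/|x^N|=k^*c/|L^N| .
\]
Then $N$ has $mb/k$ orbits on points and $ma/k^*$ orbits on lines, so the denominator of $m$ divides $h$. A line meets $b/k$ point orbits. Hence $m\ge1$, with equality exactly when $N$ is full. In particular, fullness is a self-dual property, and it implies that $c$ divides $|x^N|$. We also have
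\begin{equation}\label{index}
|N:N_{x,L}|=e\alpha\beta c/m .
\end{equation}

\begin{lemma}\label{quot}
Let $N\trianglelefteq G$.
\begin{enumerate}[{\rm (i)}]
\item We have $\dim\U^N=\mu(m-1)$. Also $c/m$ is an integer, so $k$ and $k^*$ divide $|N|$.
\item If $N$ is not full, then $kk^*\mid d$, $e\le2$, and
\[
k\le\frac da\cdot\frac m{m-1},\qquad k^*\le\frac db\cdot\frac m{m-1}.
\]
\item Suppose that $N$ is not full and that $R/N$ is an abelian normal subgroup of $G/N$. Then $\alpha(R)\beta(R)\mid d$. If $R$ is full, then $\beta(R)\le e(R)\,|G:C_G(R/N)|\,d/a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be a linear character of a normal subgroup $R$ of $G$. The $\theta$-eigenspaces of $R$, in the spaces of functions on points and on lines, have orthonormal bases indexed by the $R$-orbits whose stabilisers lie in $\ker\theta$. Every $R$-orbit of flags has size $(|x^R||L^R|\alpha(R)\beta(R))^{1/2}$. In these bases, therefore, $M$ has matrix $(\alpha(R)\beta(R))^{1/2}M_\theta$, where each entry of $M_\theta$ is $0$ or a sum of $e(R)$ values of $\theta$.

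Take $R=N$ and $\theta=1$. The matrix is then $(kk^*)^{1/2}\overline M$, where $\overline M$ is a $(0,1)$-matrix with $abm/(kk^*)$ ones. Taking traces gives $abm=ab+d\dim\U^N$. Equation~\eqref{cubic} becomes
\[
kk^*\,\overline M\,\overline M^\top\overline M=d\overline M+(c/m)J .
\]
This proves (i). If $N$ is not full, then $\overline M$ has both zeros and ones, so $kk^*\mid d$. Thus $e$ divides $\gcd(h,d)$, and $e\le2$. The dual of~\eqref{mixing}, applied to $x^N$, gives $ak\le d+kc/(bm)\le d+ak/m$. Together with duality, this proves (ii).

In (iii), the nonzero space $\U^N$ contains an eigenvector for $R$, with character $\theta$ say. Then $d/(\alpha(R)\beta(R))$ is an eigenvalue of $M_\theta M_\theta^*$, and hence an integer. Suppose that $R$ is full, so that $\theta\ne1$. After replacing $\theta$ by a Galois conjugate, some entry of $M_\theta$ has modulus at least $1$. Let $(y,L')$ be a flag representing this entry, and put $C=C_G(R/N)$. The group $C_y$ acts monomially on both eigenspaces. So the row of $y^R$ has at least $a/(k^*(R)|G:C|)$ entries of that modulus. The eigenvalues of $MM^\top$ on the $\theta$-eigenspace are at most $d$, whence $\alpha(R)\beta(R)a/(k^*(R)|G:C|)\le d$.
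\end{proof}

\begin{lemma}\label{abelian}
Let $N\ne1$ be an elementary abelian normal subgroup of $G$ with no anisotropic element. Then $C_G(N)$ is not full. Moreover, up to duality, $k(N)=1$ and every element of $N$ fixes a point.
\end{lemma}

\begin{proof}
Suppose that $g\in N$ and $x\ne x^g\in L$. We claim that $g$ fixes $L$. If $k=2$, then $N$ is a $2$-group and $g$ interchanges $x$ and $x^g$. If $k\ge3$, choose $f\in N$ such that $x^f$ is a third point of $L$. Then $x^{fg}$ is collinear with $x^f$ and $x^g$, so it lies on $L$. In either case $g$ maps two points of $L$ into $L$, as claimed. Thus $k>1$ implies $\beta>1$, and dually $k^*>1$ implies $\alpha>1$. But $N_x$ fixes $x^{N_L}$ pointwise, so $\beta>1$ implies $\alpha=1$. Up to duality, therefore, $k=1$. Each element of $N$ maps some point to an equal or collinear point, and so fixes that point.

Suppose that $C=C_G(N)$ is full. The group $N_L$ fixes every line of $L^C$ pointwise. These lines cover all points, so $N_L=1$. Every $C$-orbit of points meets $L$, so $N=\bigcup_{y\in L}N_y$. Choose $y\in L\setminus\{x\}$ and nontrivial elements $g\in N_x$ and $f\in N_y$. Then $gf$ fixes a point $w\in L$, and $w\ne x,y$ because $N_L=1$. The point $w^g=w^{f^{-1}}$ is collinear with $x$ and $y$, so it lies on $L$. Hence $g\in N_L$, a contradiction.
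\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
Part (i) is contained in Lemma~\ref{quot}(ii). In (ii), let $r$ be a prime divisor of $|N|$. The group $\Omega_1(Z(O_r(N)))$ has a full centraliser, so it contains an anisotropic element by Lemma~\ref{abelian}. By Lemma~\ref{aniso}, we have $d\mid c$ and $r\mid d$, and $4\mid d$ if $r=2$. The result follows because $c$ divides $|N|$.
\end{proof}

\section{Proof of Proposition~\ref{primepower}}\label{sec3}

Let $G$ be the given group. The prime power $d\ge2s$ divides $sd-c=(s-1)(s+1)$. Hence it is a power of $2$, and equals $2(s+1)$. So $b=2^i$, $a=2^i+2$, and there are $2^{3i}$ points. Suppose that $i\ge5$. By Zsigmondy's theorem~\cite{Zsig}, there is a prime $\ell$ modulo which $2$ has order $2i-2$. Then $\ell\ge11$ and $\ell\mid a$, so $G$ has an element $g$ of order $\ell$.

Take a maximal chain of block systems for $G$ on points. At each level, the stabiliser of a block induces a soluble primitive group on its sub-blocks. This is a subgroup of some $\mathrm{AGL}(n,2)$, and the dimensions $n$ sum to $3i<2(2i-2)$. The prime $\ell$ divides $|\mathrm{AGL}(n,2)|$ only if $n\ge2i-2$, so exactly one level has such a dimension. The element $g$ fixes every block at that level, and it fixes pointwise each sub-block that it stabilises. In each block it stabilises either all sub-blocks or a proportion $2^{-(2i-2)}$ of them. Hence $g$ fixes either exactly $4b$ points or at least $b^2/4$ points.

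If $g$ fixes no line, then $\chi(g)=0$ by Lemma~\ref{free}, and~\eqref{benson} shows that $g$ fixes at most $b$ points. So $g$ fixes a line. Every fixed point now lies on a fixed line, and hence on at least $\ell$ of them. Every fixed line has at least $\ell-2$ fixed points. The fixed elements therefore form a proper thick subquadrangle of order $(s',t')$, with $\ell\mid t'+1$. Since $t<2s$, we have $s'<s$, and so $s't'\le s$. The subquadrangle thus has at most $(s/10+1)b<b^2/4$ points, and so it has exactly $4b=2^{i+2}$.

We finish with the calculation of \cite[Proposition~2.1]{BGPP}. Write $s'+1=2^u$ and $s't'+1=2^v$. Then $u\mid v$, and $u<v<3u$ because $1<t'\le s'^2$. So $v=2u$ and $t'+1=2^u+2$, where $2\le u<i$. Therefore $\ell$ divides $2^{2u-2}-1$, a contradiction. Hence $2\le i\le4$. \qed

\section{Proof of Proposition~\ref{fitting}}\label{sec4}

In this section and the next, we consider an infinite sequence of pairs $(\Q,G)$, with $G$ soluble and flag-transitive, $s\le t$ and $s\to\infty$. We pass to subsequences freely. Write $u\lesssim v$ if $u\le s^{o(1)}v$, and call $u$ \emph{small} if $u\lesssim1$. For positive integers, write $u\preceq v$ if $u$ divides $zv$ for a small positive integer $z$. Note that $d/a<2$ and $s/2<\mu<b$. Let $F$ be the Fitting subgroup of $G$.

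\begin{lemma}\label{base}
If $H\le G_L$ has orbits of length at most $2$ on $L$, then $|H|\le s^{O(1)}$. The dual statement also holds.
\end{lemma}

\begin{proof}
Passing to a subgroup of index $s^{O(1)}$, we may assume that $H$ fixes elementwise an ordinary quadrangle through $(x,L)$, three points of $L$, and five lines through $x$. An element of $H$ acting nontrivially on $L$ then fixes at most $s/4+1$ points of $L$. As $H$ has at least $b/2$ orbits on $L$, the orbit-counting lemma shows that it induces a group of order at most $3$ on $L$. So we may assume that the fixed subquadrangle of $H$ has order $(s,t')$, with $t'\ge4$. If $t'<t$, then the stabiliser in $H$ of one further line through $x$ fixes a subquadrangle of order $(s,t'')$, with $t''\ge st'>s$. Since $t\le s^2$, this subquadrangle is $\Q$. The argument does not use $s\le t$, so it dualises.
\end{proof}

We need four facts about soluble groups. A soluble permutation group of degree $n$ has order at most $3^n$~\cite{Dixon}. A soluble primitive one has order at most $n^4$, and a soluble group acting faithfully and completely reducibly on a finite module $V$ has order at most $|V|^{9/4}$~\cite{Palfy,Wolf}. Finally, a primitive soluble subgroup of $\GL(n,r)$, with $r$ prime, has a cyclic normal subgroup whose index is bounded by a fixed polynomial in $n$ (see~\cite{Sup}, or \cite[Sections~1--3]{MW}).

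\begin{lemma}\label{linear}
There is a function $\varepsilon(\omega)$, tending to $0$ as $\omega\to\infty$, with the following property. Let $\omega\ge2$ be an integer, $V$ a finite vector space over a field of prime order $r$, and $H\le\GL(V)$ a soluble irreducible group. Then $H$ has a normal subgroup $H_0$ of index at most $|V|^{\varepsilon(\omega)}$ such that either
\begin{enumerate}[{\rm (A)}]
\item $H_0$ is abelian; or
\item $H_0$ has exponent dividing $\omega!$, $r\le\omega$, and $H$ has an orbit of length at most $\omega\dim V$ on $V\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|V|\le\omega$, take $H_0=H$. Otherwise choose a chain $V=U_0>\dots>U_l$, in which $U_{i+1}$ belongs to a system of imprimitivity of $U_i$ permuted primitively by the stabiliser of $U_i$, and the stabiliser of $U_l$ is a primitive linear group on $U_l$. Let $U=U_i$ be the last term of order greater than $\omega$, and let $P$ be the group induced on $U$.

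If $i=l$, let $P_0$ be the cyclic normal subgroup of $P$ mentioned above. If $i<l$, let $P_0$ be the kernel of $P$ on the translates of $U_{i+1}$. In both cases $|P:P_0|\le(2\log_2|U|)^C$, for an absolute constant $C$. Now $H\le P\wr\mathrm{Sym}(n)$, where $|V|=|U|^n$, and $H_0=H\cap P_0^n$ has index at most $(3(2\log_2|U|)^C)^n$. This gives the required bound. We obtain (A) if $i=l$, and (B) if $i<l$.
\end{proof}

\begin{lemma}\label{minimal}
For large $s$, every minimal normal subgroup $N$ of $G$ contains an anisotropic element.
\end{lemma}

\begin{proof}
Suppose not. By Lemmas~\ref{abelian} and~\ref{base}, $C=C_G(N)$ is not full and $|N|\le s^{O(1)}$. Let $1\ne g\in N$. The fixed elements of the conjugates of $g$ cover all points or all lines. Each conjugate fixes a proportion at most $2/s$ of these, so $|g^G|\ge s/2$. By Lemma~\ref{linear} with $\omega=\lfloor\sqrt s\rfloor$, the group $G/C$ has an abelian normal subgroup $R/C$ of small index. Lemma~\ref{quot}(iii) gives $ab\lesssim\alpha(R)\beta(R)\le d$, contradicting $\mu>s/2$.
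\end{proof}

By Lemma~\ref{aniso}, $\mu$ and $\nu=c/d=\mu-1$ are integers. Moreover, each prime divisor $r$ of $|F|$ divides $d$, and $4\mid d$ if $r=2$. Hence exactly one of $a_r\le2$ and $b_r\le2$ holds. We say that $r$ has \emph{point type} in the first case and \emph{line type} in the second. The product of the groups $O_r(G)$ of line type has $\beta\le2$, and the product of those of point type has $\alpha\le2$. So Lemma~\ref{base} gives $|F|\le s^{O(1)}$. By Gasch\"utz's theorem, $G/F$ acts faithfully and completely reducibly on $F/\Phi(G)$. Therefore $|G|\le s^{O(1)}$.

Let $p$ be the largest prime divisor of $c$, and put $K=O_{p'}(G)$. Note that $K$ is not full. We may assume that $p$ is bounded or that $p\to\infty$.

Call an integer \emph{smooth} if its prime divisors are at most $\omega$. For fixed $\omega$ and $\eta>0$, and all large $n$, the smooth parts of $n(n+1)$ and $n(n+2)$ are at most $n^{1+\eta}$. This is a consequence of Ridout's theorem; see \cite[Theorem~2.1(i)]{BEG}. We may therefore let $\omega\to\infty$ along the sequence so slowly that
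\begin{equation}\label{ridout}
\text{the smooth parts of $\mu\nu$ and of $s^2-1$ are $\lesssim s$,}
\end{equation}
and that $\omega!=p^{o(1)}$ if $p\to\infty$.

Decompose $F/\Phi(G)$ into irreducible $G$-modules. Apply Lemma~\ref{linear} to each summand, and label it (A) or (B) accordingly. Let $G_0$ consist of the elements of $G$ that induce an element of $H_0$ on every summand. Let $R$ be the subgroup of $G_0$ acting trivially on all (B)-summands. Then $F\le R\le G_0$ are normal in $G$, and
\begin{equation}\label{GR}
|G:G_0|\text{ is small},\qquad [R,G_0]\le F,\qquad G_0/R\text{ has exponent dividing }\omega! .
\end{equation}
In particular, $a/\alpha(R)$ and $b/\beta(R)$ are smooth up to small factors.

\begin{lemma}\label{RK}
If $p\to\infty$, then $|G_x:R_xK_x|$ and $|G_L:R_LK_L|$ are small. Consequently $a\preceq\alpha(R)\alpha(K)$ and $b\preceq\beta(R)\beta(K)$.
\end{lemma}

\begin{proof}
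The group $G/O_{p',p}(G)$ has a faithful completely reducible module in characteristic $p$, of dimension $n=O(\log s/\log p)$. Since $p>\omega$, Lemma~\ref{linear} shows that it has an abelian normal subgroup of small index, and this subgroup has rank at most $n$. So $G_x$ has a subgroup $H\le G_0$ of small index such that $HK/K$ is an extension of a $p$-group by an abelian group of rank at most $n$. The image of $H$ in $G_x/R_xK_x$ has exponent dividing $\omega!$. Its order is therefore at most $(\omega!)^n$, which is small. The same argument applies to $G_L$. Finally, the orbit length of a product of two normal subgroups of a transitive group divides the product of their orbit lengths.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fitting}]
Suppose that $F$ is not full, all along the sequence. By Lemma~\ref{quot}(iii), $\alpha(R)\beta(R)\mid d$. Hence $\mu=ab/d$ is smooth up to a small factor. By~\eqref{ridout}, $\nu$ is not smooth, so $p\to\infty$. Lemmas~\ref{RK} and~\ref{quot} give
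\[
b\preceq\beta(R)\beta(K)\mid d^2 .
\]
The odd part of $h$ is coprime to $d$, and $d_2=2$ if $4\mid h$. So $h$ is small. Every normal subgroup that is not full has $m/(m-1)\le h+1$, and therefore has small $\beta$, by Lemma~\ref{quot}(ii). This applies to $K$, and also to $R$ unless $R$ is full. If $R$ is full, then $\beta(R)\le2h|G:G_0|$ by Lemma~\ref{quot}(iii). In either case $b$ is small, which is absurd.
\end{proof}

\section{Completing the proof of Theorem~\ref{main}: the case of several primes}\label{sec5}

Suppose that Theorem~\ref{main} is false, and keep the notation of Section~\ref{sec4}. By Propositions~\ref{primepower} and~\ref{fitting}, we may assume that $F$ is full and that $c$ is not a prime power. By Theorem~\ref{normal}(ii), the numbers $c$, $d$ and $|F|$ have the same prime divisors $r$, each with $c_r\ge3$, and $4\nmid h$. Put
\[
j=b-\mu=(s^2-1)/d .
\]
The square of the odd part of $h$ divides $\mu$, so $h\le2\sqrt\mu$ and $h\mid 2j$. We may assume that $\log t/\log s\to\tau\in[1,2]$. Then $j=s^{2-\tau+o(1)}$.

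\subsection{Preliminary bounds}

\begin{lemma}\label{half}
Suppose that $N\trianglelefteq G$ is not full. Then $2m(N)$ is an integer if $N\le F$, or $m(N)\ge2$, or $|N|$ is odd, or $N\ge O_2(G)$.
\end{lemma}

\begin{proof}
Suppose that $2m(N)\notin\Z$. Since $4\nmid h$, the denominator of $m(N)$ has an odd prime divisor. Take a $G$-chief series of $N$, passing through $O_2(G)$ if $N\ge O_2(G)$. Let $N_1$ be the first term for which the denominator of $m$ has an odd prime divisor $\ell$, and let $N_0$ be its predecessor. Write $m_i=m(N_i)$ and $e_i=e(N_i)$.

We have $\ell\mid h$, so $\ell\nmid cd$. By~\eqref{index} and Lemma~\ref{quot}(ii), $\ell$ divides $|N_1:(N_1)_{x,L}|$ but not $|N_0:(N_0)_{x,L}|$. Thus $N\not\le F$, and $V=N_1/N_0$ is an $\ell$-group. The ratios $\alpha(N_1)/\alpha(N_0)$ and $\beta(N_1)/\beta(N_0)$ are powers of $\ell$ dividing $d$, so they equal $1$. Hence the stabilisers in $N_1$ of $x$, of $L$ and of $(x,L)$ have the same image in $V$. This image is proper and is normalised by $\langle G_x,G_L\rangle=G$, so it is trivial.

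Lemmas~\ref{free} and~\ref{quot}(i) now give $m_0-1=|V|(m_1-1)$, while~\eqref{index} gives $|V|m_1=e_1m_0/e_0$. Since $e_0,e_1\le2$, it follows that
\[
e_0=1,\qquad e_1=2,\qquad m_0=|V|-1,\qquad m_1<2 .
\]
By Lemma~\ref{quot}(i), $m(N)<2$ and $|N|$ is even. Also $2\alpha(N_0)\mid a$ and $2\beta(N_0)\mid b$, so up to duality $k(N_0)$ is odd. As $m_0$ is even, $c_2$ does not divide $|x^{N_0}|=k(N_0)c/m_0$. But $c_2$ divides $|x^F|_2=|x^{O_2(G)}|$. Hence $N_0\not\ge O_2(G)$, and so $N\not\ge O_2(G)$.
\end{proof}

\begin{lemma}\label{coprime}
Let $r$ be a prime divisor of $c$, and let $N$ be a normal $r'$-subgroup of $G$ with $N\le F$ or $N\ge O_{r'}(F)$. Then $N$ is not full, $2m(N)$ is a multiple of $c_r$, $k(N)<6$ and $k^*(N)\le3d/b$. If $N_1$ and $N_2$ are such subgroups (for any primes), with coprime orders and full product, then $e(N_1N_2)\le2$.
\end{lemma}

\begin{proof}
The first assertions follow from the formula $m=kc/|x^N|$ and Lemmas~\ref{half} and~\ref{quot}(ii). For the last, note that $\alpha$, $\beta$ and the index~\eqref{index} are multiplicative over $N_1\times N_2$. So $e(N_1N_2)c=\prod_i e(N_i)c/m(N_i)$, which divides $16c^2$. Since $e(N_1N_2)$ divides $h$, it is at most $2$.
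\end{proof}

In particular, writing $F=O_r(G)\times O_{r'}(F)$, we see that $k(F)\lesssim1$ and $k^*(F)\lesssim(d/b)^2$.

\begin{lemma}\label{stab}
Let $P=O_r(G)$. If $\alpha(P)\beta(P)$ is small, then $|P_x|$ and $|P_L|$ are small, and $|P|\lesssim c_r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{minimal}, $P$ centralises an anisotropic element of $O_{r'}(F)$. So $P_{x,L}$ fixes a flag opposite to $(x,L)$, and hence an ordinary quadrangle. Consider the $ab$ pairs consisting of a point of $L$ and a line through $x$. By the bounds on subquadrangles, a nontrivial element of $P_{x,L}$ fixes at most $4a$ of them. Counting orbits gives
\[
\frac{ab}{\alpha(P)\beta(P)}\le\frac{ab}{|P_{x,L}|}+4a .
\]
Thus $|P_{x,L}|$ is small, and hence so are $|P_x|$ and $|P_L|$. Finally, $|x^P|=(k(F)c)_r\lesssim c_r$.
\end{proof}

For a prime $r\mid c$, let $W_r/F$ be the Hall $r'$-subgroup of the abelian group $R/F$. Let $V_r$ be the sum of the (A)-summands of characteristic $r$, regarded as a quotient of $F$. The group $G_0$ acts on $V_r$ as a completely reducible abelian group, so on any $G_0$-quotient $V$ of $V_r$ it induces a group of order at most $|V|$. We have
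\begin{equation}\label{kernel}
C_{W_r}(V_r)=O_r(G)\times O_{r'}(W_r).
\end{equation}
Indeed, put $\Phi=O_r(G)\cap\Phi(G)$, and let $H$ be a Hall $r'$-subgroup of the left-hand side. Since $H\le R$, it centralises all of $O_r(G)/\Phi$. So $H\Phi\trianglelefteq G$, and the Frattini argument gives $H\trianglelefteq G$.

\begin{lemma}\label{cases}
We have $\alpha(R)\gtrsim s$ and $\beta(R)\gtrsim b$. If $\tau>1$, then $p\to\infty$, $\beta(FK)=1$ and $k(FK)\le2$.
\end{lemma}

\begin{proof}
Suppose first that $p\to\infty$. Lemmas~\ref{RK} and~\ref{coprime} give $\alpha(R)\gtrsim ab/d$ and $\beta(R)\gtrsim b$. If $\tau>1$, then $d/a\to1$ and $m(K)\ge p/2$, so $k(K)=1$ by Lemma~\ref{quot}(ii). Also $k(O_p(G))$ is a power of $p$ less than $6$, so it equals $1$. Now apply Lemma~\ref{coprime} to $FK=O_p(G)\times K$.

Suppose next that $p$ is bounded. Then $d$ and $\nu$ are smooth. By~\eqref{ridout}, we have $\tau=1$, and the smooth part of $\mu$ is small. Let $r\mid c$ be prime, and let $V$ be the sum of the (B)-summands of characteristic $r$. The subgroup $O^r(W_r)$ is full: otherwise $(\alpha(R)\beta(R))_{r'}$ would divide $d$, and $ab$ would be smooth up to a small factor. On the other hand, $W_r$ centralises $V$ and $W_r/F$ is an $r'$-group, so $V$ is a quotient of $W_r$. Hence
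\[
c_r\le|O^r(W_r)|_r\le|O_r(G)|/|V|\lesssim c_r/|V|,
\]
by Lemmas~\ref{coprime} and~\ref{stab}. There are boundedly many primes $r$, so the sum of all (B)-summands is small. The group $G_0/R$ is faithful and completely reducible on this sum. Therefore $|G:R|$ is small, and the result follows.
\end{proof}

The next lemma will show that certain irreducible quotients of $F$ are large. It holds for any thick generalised quadrangle, and so does its dual.

\begin{lemma}\label{block}
Let $Y\trianglelefteq T\le\operatorname{Aut}(\Q)$ and $z\ge1$. Suppose that $|T:Y|\ge2z^4$, and that the stabiliser in $T$ of each point or line has image of order at most $z$ in $T/Y$. Suppose also that $|L^T|\le zc|L^{T_y}|$ for at least $b/z$ points $y\in L$. Then $|L^T|\le2z^3ad$.
\end{lemma}

\begin{proof}
Let $\Lambda=L^Y$. Then $|\Lambda|\le|L^T|/(2z^3)$, and $|\Lambda(y)|\ge|L^{T_y}|/z$ for $y\in L$. The left-hand side of~\eqref{mixing} equals $|\Lambda|\sum_{y\in L}|\Lambda(y)|$. Hence
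\[
\frac{b|L^T|}{z^3c}\le d+\frac{|L^T|}{2z^3a},
\]
and the result follows because $b/c>1/a$.
\end{proof}

\subsection{The case \texorpdfstring{$\tau<2$}{tau<2}}

Some prime divisor of $c$ has point type. Otherwise $d$, which divides $(s-1)b$, would divide $2(s-1)$. Let $q$ be any such prime. By Lemmas~\ref{coprime} and~\ref{stab}, the group $O_q(G)$ has small point and line stabilisers, and $|V_q|\lesssim c_q$.

Put $W=W_q$. Let $K_0=1$ if $\tau=1$, and $K_0=O^q(K)$ if $\tau>1$, and put $E=WK_0$. By Lemmas~\ref{RK} and~\ref{cases}, and because $a_q\le2$,
\begin{equation}\label{Ebig}
|L^{W_x(K_0)_x}|\gtrsim a\qquad\text{and}\qquad (ab)_{q'}\preceq\alpha(E)\beta(E).
\end{equation}
Every $q$-element of $E$ lies in $FK_0$ and fixes each $F$-orbit of points. This is clear if $\tau=1$. If $\tau>1$, it holds because $k(FK)\le2$, so that $FK$ induces a $2$-group on the set of $F$-orbits.

\begin{lemma}\label{split}
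Let $F\le T\le E$, and let $V=F/S$ be an elementary abelian $q$-group with $[F,T]\le S$. Then $T$ has a normal subgroup $Y$ such that $T/Y$ is a $q$-group of order $\gtrsim|V|$, in which all point and line stabilisers of $T$ have small image. The bounds are independent of $T$ and $V$.
\end{lemma}

\begin{proof}
If $\tau=1$, then $T/F$ is a $q'$-group. So $T/S=V\times Y/S$ for some $Y$, and this $Y$ has the required properties.

Let $\tau>1$, and put $\overline V=F/SF_x$, so that $|\overline V|\gtrsim|V|$. The group $T$ permutes the $SF_x$-orbits in $x^T$, and $\overline V$ acts on them centrally and semiregularly. The orbits of $\overline V$ correspond to the $F$-orbits in $x^T$, and their number $i$ is coprime to $q$. Taking the product of coordinates, we obtain a homomorphism
\[
T\to\overline V\wr\mathrm{Sym}(i)\to\overline V .
\]
It induces the $i$th power map on $\overline V$, so it is onto. Let $Y$ be its kernel. A line meets every $F$-orbit, so $Y$ contains every element of $T$ that fixes a line pointwise. A Sylow $q$-subgroup of a line stabiliser in $T$ fixes that line pointwise, since $\beta(FK)=1$. A Sylow $q$-subgroup of a point stabiliser has a subgroup of index at most $a_q\le2$ fixing a line. So all stabilisers have images of order at most $2$.
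\end{proof}

\begin{lemma}\label{large}
The module $V_q$ has an irreducible $G_0$-submodule of order $\gtrsim s$.
\end{lemma}

\begin{proof}
By~\eqref{kernel} and Lemmas~\ref{coprime} and~\ref{cases},
\[
|V_q|\ge|W:C_W(V_q)|\ge\alpha(W)/\alpha(C_W(V_q))\gtrsim sb/d=s^{2-\tau+o(1)} .
\]
Put $T_0=FK_0W_x$. By~\eqref{GR}, this subgroup is normalised by $G_0$. We have $|x^{T_0}|=|x^{FK_0}|\lesssim c$. So $|y^{T_0}|\lesssim c$ for each of the $\gtrsim b$ points $y\in x^{G_0\cap G_L}$. Each $F$-orbit of lines has a proportion $1/c$ of its members through $x$, so~\eqref{Ebig} gives $|L^{T_0}|\gtrsim ac$.

Let $V$ be a $G_0$-quotient of $V_q$, and put $T=C_{T_0\cap G_0}(V)$. Then $|T_0:T|\lesssim|V|$, and $|L^T|\le|y^T||L^{T_y}|\lesssim c|L^{T_y}|$ for the points $y$ above. By Lemmas~\ref{split} and~\ref{block}, there is a small number $z$, independent of $V$, such that
\[
|V|\ge z\quad\text{implies}\quad ac/|V|\lesssim|L^T|\lesssim ad,\quad\text{and hence}\quad |V|\gtrsim c/d\gtrsim s .
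\]
If all irreducible $G_0$-summands of $V_q$ had order less than $z$, then some quotient would have order between $z$ and $z^2$, which is impossible. So one of them has order at least $z$, and hence $\gtrsim s$.
\end{proof}

\begin{lemma}\label{congruence}
Either $c_q\gtrsim s^2$, or there is a power $q^n$ with $s\lesssim q^n\lesssim c_q$ and $\mu_{q'}\preceq q^n-1$.
\end{lemma}

\begin{proof}
Let $V$ be the submodule given by Lemma~\ref{large}, of order $q^n$ say. If $V$ is not $G$-invariant, then $c_q\gtrsim|V_q|\ge|V|^2\gtrsim s^2$. Otherwise we may regard $V$ as a chief factor $F/S$ of $G$. Put $T=C_E(V)$ and $N=O^q(T)$. Both are normal in $G$.

By Lemma~\ref{split}, $|x^T|/|x^N|$ is a power of $q$ that is $\gtrsim s$, while $|x^T|_q=|x^F|_q\lesssim c_q$. So the numerator of $m(N)=k(N)c/|x^N|$ is $\gtrsim s$. Its denominator is at most $h\le2\sqrt\mu$. Thus $m(N)\ge2$, and $2m(N)$ is an integer by Lemma~\ref{half}. By~\eqref{index} and Lemma~\ref{quot}, $|N:N_{x,L}|$ divides $2cd$.

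On the other hand, $(abc)_{q'}\preceq|E:E_{x,L}|$ by~\eqref{index} and~\eqref{Ebig}. Hence $\mu_{q'}\preceq|E:N|_{q'}=|E:T|_{q'}$. Finally, $|E:T|$ divides $|G:G_0|(q^n-1)$, because $G_0$ induces an irreducible abelian group on $V$.
\end{proof}

We claim that, in both alternatives of Lemma~\ref{congruence},
\begin{equation}\label{dq}
d_q\gtrsim s .
\end{equation}
In the first alternative this is clear, as $c_q=d_q\nu_q$ and $\nu\lesssim s$. Consider the second. If $q\mid\mu$, then $d_q=c_q\gtrsim s$, while $\mu_qd_q=(ab)_q\le2b$. So $\mu_q$ is small in any case, and
\[
z(q^n-1)=u\mu
\]
for positive integers $u,z$ with $z$ small. Since $\mu=\nu+1$, the sum $u+z$ is divisible by $\min(q^n,\nu_q)\gtrsim\nu_q$. Hence $u\gtrsim\nu_q$, and
\begin{equation}\label{squeeze}
s\nu_q\lesssim q^n\lesssim d_q\nu_q\le 2b_q\nu_q .
\end{equation}
This proves~\eqref{dq}.

Suppose that $\tau=1$. All the estimates used in this subsection are then self-dual, so~\eqref{dq} holds for primes of line type as well. But $d\lesssim s$ and $d$ has two distinct prime divisors, a contradiction.

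Suppose that $1<\tau<2$. By~\eqref{dq}, $b_q\gtrsim s$. Now $c-b^2=s(t-s-2)$ and $q\nmid s$, so $\min(c_q,b_q^2)$ divides the positive integer $t-s-2$. This excludes the first alternative. By~\eqref{squeeze}, we have $\rho_2q^n=\rho_1b\nu_q$ for small positive integers $\rho_1,\rho_2$. Work modulo $\gcd(\mu,q^n-1)\gtrsim s$, where $b\equiv j$ and $\nu\equiv-1$. We obtain
\[
\rho_1j\nu_q\equiv\rho_2\qquad\text{and hence}\qquad \rho_1j+\rho_2\nu_{q'}\equiv0 .
\]
Since $\tau>1$, the second congruence gives $\nu_{q'}\gtrsim s$, so $\nu_q$ is small. The first congruence is then an equality. Hence $j$ is small, contradicting $\tau<2$.

\subsection{The case \texorpdfstring{$\tau=2$ with $j\ge2$}{tau=2 with j at least 2}}

Here $j$ and $h$ are small. Since $\nu>j^2-1>0$, there is a prime $r$ with $\nu_r>(j^2-1)_r$. We have
\begin{equation}\label{dj}
dj\equiv j^2-1\pmod\nu,\qquad dj\equiv j(j-2)\pmod\mu .
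\end{equation}
So $(ab)_r=d_r$ is small, and Lemma~\ref{stab} gives $|V_r|\lesssim c_r\lesssim s$.

Put $W=W_r$ and $C=C_W(V_r)$. The integers $\alpha(W)/\alpha(C)$ and $\beta(W)/\beta(C)$ both divide $|W:C|\lesssim s$, and their greatest common divisor divides $h$. The second is $\gtrsim s$, by~\eqref{kernel} and Lemmas~\ref{coprime} and~\ref{cases}. So the first is small, and $\alpha(R)\preceq\alpha(O_{r'}(W))$. By Lemmas~\ref{quot}(ii) and~\ref{coprime},
\begin{equation}\label{alphaR}
\alpha(R)\preceq d\qquad\text{and}\qquad\alpha(R)\lesssim s .
\end{equation}
Lemma~\ref{RK} now gives $a\preceq d^2$. Since $aj=\mu(s-1)$, we get $\mu\preceq d^2$, so $\gcd(\mu,d)\gtrsim s^{1/2}$. By~\eqref{dj}, this forces $j=2$.

Every prime divisor of $\nu$ divides $d$, so~\eqref{dj} shows that $\nu$ is a power of $3$. By~\eqref{ridout}, the smooth part of $a=\mu^2/2$ is small. Hence $\alpha(R)\gtrsim a$ by~\eqref{GR}, contradicting~\eqref{alphaR}.

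\subsection{The case \texorpdfstring{$j=1$}{j=1}}

Now $a=s(s-1)$, $d=s^2-1$, $\mu=s$ and $c=(s-1)^2(s+1)$. For every normal subgroup, $\mu m$ and $bm$ are integers, so $m$ is an integer. For each prime $r\mid c$, we have $m(O_r(G))\ge c_{r'}\ge3$. Lemma~\ref{quot}(ii) then gives $k(O_r(G))=1$, so $|x^{O_r(G)}|$ divides $c$. Hence $|x^F|=c$, and each line meets each $F$-orbit of points exactly once.

Choose a prime $r\mid s-1$ of line type, and a linear character $\theta$ of $F$ of order $r$ that is trivial on $F_x$. Let $u$ be the number of points $y\in L$ with $F_y\le\ker\theta$. The $\theta$-eigenspace in the space of functions on points has dimension $u$. No two points of an $F$-orbit are collinear, so $MM^\top$ has trace $au$ on this eigenspace. The trace is a multiple of $d$. Thus $s+1$ divides $su$, and $u=b$. So $\ker\theta$ contains every point stabiliser of $F$. It follows that $G$ has a chief factor $V=F/S$ of characteristic $r$ such that $S$ contains all point and line stabilisers of $F$. Its order divides $c_r$, and hence $2(s-1)^2$.

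Put $W=W_r$ and $C=C_W(V)$. Then $C/S=V\times N/S$, where $N\trianglelefteq G$ and $N/S$ is an $r'$-group. Since $|x^N|_r=c_r/|V|$, the subgroup $N$ is not full. So $\beta(C)$ is bounded. Also $\alpha(N)$ and $\alpha(K)$ divide $d$, so $\alpha(C)$ and $\alpha(K)$ are coprime to $s$. Lemmas~\ref{RK} and~\ref{cases} give
\[
s\preceq\alpha(W)/\alpha(C)\qquad\text{and}\qquad s+1\preceq\beta(W)/\beta(C).
\]
By Clifford's theorem, $V$ is a sum of $i$ irreducible $W$-modules of the same order $r^n$. As $W/C$ is abelian, we obtain
\begin{equation}\label{last}
s(s+1)\preceq|W:C|\ \big|\ (r^n-1)^i .
\end{equation}
In particular, $|V|\gtrsim s^2$.

We next apply the dual of Lemma~\ref{block}. The group $T_0=FW_L$ is normalised by $G_0$, and $|x^{T_0}|\gtrsim bc$. Let $V'=F/S'$ be a $W$-quotient of $V$, and put $T=C_{T_0}(V')$, so that $|T_0:T|\le|V'|$. Then $T/S'=V'\times Y/S'$, where $Y$ contains all point and line stabilisers of $T$. For each of the $\gtrsim a$ lines $L'\in L^{G_0\cap G_x}$, we have $T=FT_{L'}$, and hence $|x^T|\le c|x^{T_{L'}}|$. So if $|V'|$ exceeds a certain small number, then $bc/|V'|\lesssim bd$, that is, $|V'|\gtrsim s$. As in Lemma~\ref{large}, we conclude that $r^n\gtrsim s$. Therefore $i\le2$.

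Since $|V|\gtrsim s^2$ divides $2(s-1)^2$, we have $r^n=\rho(s-1)^{2/i}$, where $\rho$ is a ratio of small positive integers. By~\eqref{last}, both $\gcd(r^n-1,s)$ and $\gcd(r^n-1,s+1)$ are $\gtrsim s^{1/2}$. Clearing the denominator of $\rho$ and reducing modulo these two numbers gives congruences between small integers, which must be equalities. Thus
\[
\rho\,(-1)^{2/i}=1\qquad\text{and}\qquad\rho\,(-2)^{2/i}=1 .
\]
This final contradiction completes the proof of Theorem~\ref{main}. \qed

\end{document}
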